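\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ND}{\mathrm{ND}}

\title{Tight Bounds on the Fill and Work of\\ Parallel Elimination Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether sparse Gaussian elimination can be nearly optimal in parallel time, storage and work at once. All three costs are determined by an elimination ordering of the graph of the matrix. Gilbert conjectured that some ordering of minimum height always has fill within a constant factor of the minimum. This is false when the height must be exactly minimum, and prior positive results lose logarithmic factors or more, even on chordal graphs. In this paper, we prove that the conjecture holds for every graph once the height may exceed the minimum by a factor $1+\eps$. A single ordering of that height has fill within $O(\eps^{-1/2})$, work within $O(\eps^{-2/3})$, and front size within $O(\eps^{-1})$ of their separate optima. We show that all three exponents are tight. We further determine the worst-case price of exactly minimum height on $n$ vertices: a factor $\Theta(n^{1/3})$ in fill and $\Theta(n^{2/5})$ in work. The proof is a polynomial-time procedure that merges any given orderings. For chordal graphs, it attains linear fill and work with height $O(\log n)$ times optimal, improving the factor $O(\log^3 n)$ of Bornstein, Maggs, Miller and Ravi.
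\end{abstract}

\section{Introduction}

The cost of factoring a sparse symmetric positive definite matrix depends heavily on the order in which the variables are eliminated. The ordering fixes the \emph{fill} (the number of nonzeros in the Cholesky factor), the \emph{work} (the number of arithmetic operations), and the \emph{front size} (the order of the largest dense submatrix that is updated). It also fixes the \emph{height} of the elimination tree, which is the number of rounds needed when independent variables are eliminated in parallel~\cite{liu}.

These costs compete. A path can be eliminated from its ends without creating any nonzeros, but this takes a linear number of rounds. Past work has bounded the conflict for nested dissection orderings~\cite{gilbert,akr} and for chordal graphs~\cite{bmmr}. However, each of these guarantees gives up a factor that grows with the size of the graph, in the height or in the fill. Some loss is necessary: Gilbert's conjecture that minimum height costs only a constant factor in fill was refuted by Aspvall~\cite{aspvall}. This leaves the question of whether every graph has an ordering that is within a constant factor of optimal in \emph{both} height and fill.

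We answer this question affirmatively and determine the whole tradeoff (Section~\ref{sec:main}). For every graph and every $\eps\in(0,1]$, one ordering attains all of the following ratios to the respective optima:
\begin{center}
\begin{tabular}{cccc}
height & fill & work & front size\\ \hline
$1+\eps$ & \rule{0pt}{2.6ex}$O(\eps^{-1/2})$ & $O(\eps^{-2/3})$ & $O(\eps^{-1})$
\end{tabular}
\end{center}
The hidden constants are absolute. In particular, they do not depend on the degrees of the graph. It follows that some ordering of exactly minimum height has fill within $O(n^{1/3})$ and work within $O(n^{2/5})$ of the optimum.

We build the ordering from last vertex to first, and measure each remaining component by the size of its boundary. If the boundary can be split by deleting a set that is much smaller than the boundary itself, we delete that set. Otherwise we delete one vertex that lowers the remaining height. The analysis rests on two packing bounds, which show that a graph with a cheap ordering has few disjoint subgraphs that are deep, and few whose boundaries are hard to split.

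We then give chordal graphs and trees on which these ratios cannot be improved by more than a constant factor (Section~\ref{sec:lower}). Finally, our construction is efficient relative to the orderings that it is given. We use it to parallelize an arbitrary ordering at a constant-factor cost in fill and work, with improved bounds for chordal and interval graphs (Section~\ref{sec:alg}).

\section{Related Work}

George introduced nested dissection, which orders a separator last and recurses on the remaining components~\cite{george}. Rose, Tarjan and Lueker characterized the fill of an ordering by paths in the graph~\cite{rtl}. Minimizing fill is NP-hard~\cite{yannakakis}, and so is minimizing height~\cite{pothen}. The minimum height is now usually called the treedepth, and the minimum front size is the treewidth plus one.

Most simultaneous guarantees concern nested dissection. In~\cite{gilbert}, Gilbert shows that a graph of bounded degree has a nested dissection ordering with fill within $O(\log n)$ of the minimum. In~\cite{akr}, the authors compute one ordering that approximates height within $O(\log^2 n)$, fill within $O(\sqrt d\log^4 n)$, and work within $O(d\log^6 n)$, where $d$ is the maximum degree. In~\cite{bghk}, separators are used to approximate front size within $O(\log n)$ and height within $O(\log^2 n)$. For height alone, Anand recently obtained an $O(\log n)$-approximation~\cite{anand}.

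To our knowledge, two works are closest to ours. In the first, Aspvall shows that minimizing height can increase fill by an unbounded factor~\cite{aspvall}, contrary to Gilbert's conjecture (see also~\cite{akr}). The existence of a separation at exactly minimum height is therefore his. We contribute the dependence on $\eps$ and the matching upper bounds. In the second, Bornstein, Maggs, Miller and Ravi reorder a chordal graph with linear fill and work, and with height within $O(\log^3 n)$ of the optimum, or within $O(\log^2 n)$ for an interval graph~\cite{bmmr}. Their method applies to a general graph through a chordal completion. We know of no earlier result for general graphs in which both height and fill are within constant factors of the optimum.

We use three classical ideas. Splitting the boundary of a component to keep it small is the basis of treewidth approximation~\cite{rs} and of tree decompositions of logarithmic depth~\cite{bh}. Lemma~\ref{lem:nd} is a weighted form of dissection by clique separators~\cite{gre}. Lemma~\ref{lem:pack} uses the critical vertices of a tree, in the sense of Gazit, Miller and Teng~\cite{gmt}. We prove the versions that we need.

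\section{Elimination Orderings and Cost Model}

A symmetric matrix is represented by a graph $G=(V,E)$ on $n$ vertices, with an edge for each symmetric pair of off-diagonal nonzeros. For $S\subseteq V$, let $N(S)$ be the set of vertices outside $S$ that have a neighbor in $S$. We call $S$ connected if it is nonempty and induces a connected subgraph, and we identify components with their vertex sets.

An ordering $\pi$ lists the vertices in the order of their elimination. Let $T_\pi(v)$ be the component containing $v$ in the subgraph induced by $v$ and the vertices before it. Any two of these sets are nested or disjoint. They are the subtrees of a rooted forest on $V$, the \emph{elimination forest}, in which $u$ is a descendant of $v$ when $u\in T_\pi(v)$. The \emph{front} of $v$ and its size are
\[
K_\pi(v)=\{v\}\cup N(T_\pi(v)),\qquad c_\pi(v)=|K_\pi(v)|.
\]
Barring numerical cancellation, $K_\pi(v)$ is the nonzero pattern of column $v$ of the Cholesky factor~\cite{rtl,liu}. We drop the subscript when the ordering is clear. The height $h(\pi)$ is the largest number of vertices on a path from a vertex to its root. An ordering of a subset $C$ is regarded as an ordering of $G[C]$.

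We will use four elementary facts.
\begin{enumerate}[label=(E\arabic*)]
\item Every vertex of $N(T(v))$ comes after $v$ and is a proper ancestor of $v$. If $D$ is connected and $d$ is its last vertex, then $D\subseteq T(d)$.

\item If $X\subseteq K(z)$, then the $i$th vertex of $X$ from the end has front size at least $i$. Indeed, for $u\in X$ we have $T(z)\subseteq T(u)$, so all later vertices of $X$ lie in $N(T(u))$.

\item Let $D$ be connected and disjoint from $K(z)$. Then either the last vertex of $D$ is a proper descendant of $z$, or neither $D$ nor $N(D)$ meets $T(z)$. This holds because $D$ avoids $N(T(z))$, so it lies inside $T(z)$ or is disjoint from and nonadjacent to $T(z)$.

\item Restricting an ordering to a subset creates no new ancestor relations, so it does not increase the height. If the original set is connected and the subset omits its last vertex, the height drops by at least one.
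\end{enumerate}

\subsection{Optimization Task}

Besides the height, the costs of an ordering are
\[
W_p(\pi)=\sum_{v\in V}c_\pi(v)^p\quad(p=1,2),\qquad \omega(\pi)=\max_{v\in V}c_\pi(v).
\]
Here $W_1$ is the fill, $W_2$ is the work up to a constant factor, and $\omega$ is the front size. As usual for multiplicative guarantees, the fill counts all nonzeros of the factor, including those of the original matrix. (Counting only new nonzeros, no guarantee is possible even for a path.)

Let $h^*$, $W_1^*$, $W_2^*$ and $\omega^*$ be the minima of the four costs, each taken separately over all orderings of $G$. We seek one ordering $\tau$ with $h(\tau)\le(1+\eps)h^*$ whose other three costs are as close as possible to their minima.

\section{Simultaneous Bounds via Boundary Splitting}
\label{sec:main}

In this section, we merge an ordering $\sigma$ of small height with a nonempty family $\Pi$ of orderings whose other costs we want to match. We first show that each $\pi\in\Pi$ limits the number of disjoint deep subgraphs. We then show that it limits the total cost of splitting the boundaries of disjoint subgraphs. Finally, we define the merged ordering and use these two facts to bound its costs.

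\medskip\noindent\textbf{Notation:} Throughout, $p\in\{1,2\}$. The \emph{boundary} of a connected set $C$ is $N(C)$, and $b(C)=|N(C)|$. Suppose that nonnegative weights of positive total are placed within one tree of an elimination forest. A \emph{median} is a vertex $x$ such that $T(x)$ carries more than half of the weight, while no proper descendant of $x$ has this property. A median always exists.

\subsection{Counting Deep Subgraphs}

Fix an ordering $\pi$ of $G$. For an integer $k\ge1$, define
\[
\mu_k(C)=\sum_{v\in C}\min\{c_\pi(v),k\}^3.
\]
The first lemma shows that a set which needs height $k$ has weight $\Omega(k^4)$.

\begin{lemma}\label{lem:nd}
For every connected set $C$ and every $k\ge 1$, one can compute in polynomial time an ordering $\ND_{\pi,k}(C)$ of $C$ with the following property. If its height is at least $k$, then $\mu_k(C)\ge(k/9)^4$.
\end{lemma}

\begin{proof}
By (E1), $C$ lies in one tree of the forest of $\pi$. Let $z$ be a median for the weight $\mu_k$ restricted to $C$, and let $X=C\cap K_\pi(z)$. By (E3) and (E1), each component $D$ of $C\setminus X$ lies in the subtree of a proper descendant of $z$, or outside $T_\pi(z)$. In both cases $\mu_k(D)\le\mu_k(C)/2$. We order these components recursively and put $X$ last.

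We show by induction on $|C|$ that if $\mu=\mu_k(C)<(k/9)^4$, then the height is at most $9\mu^{1/4}$, which is less than $k$. Let $a=\min\{|X|,k\}$. By (E2),
\[
\mu\ge\sum_{i=1}^{a}i^3\ge a^4/4.
\]
This rules out $a=k$, so $|X|=a\le\sqrt2\,\mu^{1/4}$. The height is therefore at most
\[
\sqrt2\,\mu^{1/4}+9(\mu/2)^{1/4}\le9\mu^{1/4}.\qedhere
\]
\end{proof}

The truncation at $k$ lets us sum over all heights without losing a logarithm.

\begin{lemma}\label{lem:sum}
$\displaystyle\sum_{k\ge1}k^{p-4}\mu_k(V)\le2W_p(\pi)$.
\end{lemma}

\begin{proof}
A vertex with front size $c$ contributes
\[
\sum_{k\le c}k^{p-1}+c^3\sum_{k>c}k^{p-4}\le c^p+\frac{c^p}{3-p}\le2c^p.\qedhere
\]
\end{proof}

\subsection{Splitting Boundaries}

Let $C$ be connected, with $b=b(C)\ge1$. A set $X\subseteq C$ \emph{splits} $C$ if every component $D$ of $C\setminus X$ satisfies
\[
|N(D)\cap N(C)|\le\tfrac34 b.
\]
Such a set is necessarily nonempty. We only search among a short list of sets. Let
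\[
Y_\pi(y)=\{v\in V\mid c_\pi(v)>y\}.
\]
The \emph{candidates} for $C$ are the sets
\[
X_{\pi,z}(C)=C\cap\bigl(Y_\pi(b/4)\cup K_\pi(z)\bigr),\qquad\pi\in\Pi,\ z\in V.
\]
Let $s(C)$ be the least size of a candidate that splits $C$. If $b(C)=0$, we set $s(C)=\infty$.

Call $z$ \emph{central} for $C$ and $\pi$ if $T_\pi(z)$ contains at least $b/4$ vertices of $N(C)$, and the subtree of each proper descendant of $z$ contains at most $b/2$ of them. The set $C\cup N(C)$ is connected, so $N(C)$ has a median under unit weights. This median is central.

\begin{lemma}\label{lem:central}
Let $\pi\in\Pi$. If $z$ is central for $C$ and $\pi$, then $X_{\pi,z}(C)$ splits $C$. In particular, $s(C)\le\omega(\pi)$ whenever $b(C)\ge4\omega(\pi)$.
\end{lemma}

\begin{proof}
Let $D$ be a component of $C\setminus X_{\pi,z}(C)$, and let $d$ be its last vertex in $\pi$. We apply (E3). If $N(D)$ misses $T(z)$, then it misses at least $b/4$ vertices of $N(C)$. Otherwise $d$ is a proper descendant of $z$. Since $D\subseteq T(d)$, we have $N(D)\subseteq T(d)\cup K(d)$. The set $T(d)$ contains at most $b/2$ vertices of $N(C)$, and $|K(d)|\le b/4$ because $d\notin Y_\pi(b/4)$. This proves the first claim. If $b\ge4\omega(\pi)$, then $Y_\pi(b/4)$ is empty and the candidate lies in $K(z)$.
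\end{proof}

The next lemma is the key estimate. If many disjoint sets draw their boundaries mostly from one set $S$, then all of them can be split at a total cost that does not depend on their number.

\begin{lemma}[Packing Bound]\label{lem:pack}
Let $\pi\in\Pi$, $S\subseteq V$ and $\beta\ge1$. Let $\mathcal C$ be a family of pairwise disjoint connected sets, each with $b(C)\ge\beta$ and $|N(C)\setminus S|\le\beta/8$. Then
\[
\sum_{C\in\mathcal C}s(C)\le|Y_\pi(\beta/4)|+4|S|.
\]
\end{lemma}

\begin{proof}
We work in the forest of $\pi$. Put $t=\beta/8$, $w(u)=|S\cap T(u)|$, and $q(u)=\lfloor w(u)/t\rfloor$. Call $u$ \emph{critical} if $q(u)\ge1$ and $q(u)>q(u')$ for every child $u'$ of $u$. The set $Z$ of critical vertices has size at most $2|S|/t$ (Appendix~\ref{app:critical}). Define
\[
U=Y_\pi(\beta/4)\cup\bigcup_{z\in Z}K(z).
\]
By (E2), each front has at most $\beta/4$ vertices outside $Y_\pi(\beta/4)$. Hence
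\[
|U|\le|Y_\pi(\beta/4)|+\frac\beta4\cdot\frac{2|S|}{t}=|Y_\pi(\beta/4)|+4|S|.
\]

Since the sets in $\mathcal C$ are disjoint, it suffices to prove $s(C)\le|C\cap U|$ for each of them. Let $b=b(C)$ and let $x$ be a median of $N(C)$. Then $w(x)>b/2-\beta/8\ge t$, so $q(x)\ge1$. Starting at $x$, move to a child with the same value of $q$ for as long as one exists. We stop at a critical vertex $z$ with $w(x)-w(z)<t$.

The set $T(x)\setminus T(z)$ thus contains fewer than $t+\beta/8=\beta/4$ vertices of $N(C)$. So $T(z)$ contains more than $b/2-\beta/4\ge b/4$ of them. Every proper descendant of $z$ is a proper descendant of the median $x$, so $z$ is central. By Lemma~\ref{lem:central}, $X_{\pi,z}(C)$ splits $C$. It is contained in $C\cap U$ because $b\ge\beta$ and $z\in Z$.
\end{proof}

\subsection{Merging the Orderings}

Fix $\eps\in(0,1]$. The following procedure takes a connected set $C$ and an ordering $\rho$ of $C$.

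\medskip\noindent\textsc{Merge}$(C,\rho)$:
\begin{enumerate}
\item Replace $\rho$ by an ordering of least height among $\rho$ and the orderings $\ND_{\pi,k}(C)$ for $\pi\in\Pi$ and $1\le k\le n$. Let $r(C)$ be this height.
\item If $s(C)\le\eps\,b(C)/8$, let $X(C)$ be a smallest candidate that splits $C$. We call this a \emph{cut}. Otherwise, let $X(C)$ consist of the last vertex of $\rho$. We call this an \emph{advance}.
\item For each component $D$ of $C\setminus X(C)$, output \textsc{Merge}$(D,\rho|_D)$. Then output $X(C)$ in any order.
\end{enumerate}
We obtain $\tau$ by running \textsc{Merge}$(C,\sigma|_C)$ on each component $C$ of $G$.

We call the sets on which the procedure is run \emph{cells}, and the components in Step~3 the \emph{children} of $C$. Any two cells are nested or disjoint. The nonempty sets $X(C)$ partition $V$. For $v\in X(C)$, we call $C$ the cell of $v$ and write $b(v)=b(C)$. Each child $D$ of $C$ has $N(D)\subseteq N(C)\cup X(C)$. Together with (E4), this gives
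\begin{align}
\text{advance:}\quad&r(D)\le r(C)-1,&&b(D)\le b(C)+1,\label{eq:adv}\\
\text{cut:}\quad&r(D)\le r(C),&&b(D)\le\tfrac34b(C)+|X(C)|.\label{eq:cut}
\end{align}

Every vertex of $N(C)$ lies in $X(C')$ for some cell $C'\supsetneq C$, so it comes after all of $C$ in $\tau$. For $v\in X(C)$, we therefore have $T_\tau(v)\subseteq C$ and $K_\tau(v)\subseteq N(C)\cup X(C)$. Thus
\begin{equation}\label{eq:count}
c_\tau(v)\le2b(v)+1.
\end{equation}

To track the height, let $H(C)=|X(C)|+\max_D H(D)$, where the maximum is over the children of $C$ and is zero if there are none. Give the vertices of $X(C)$, in their order in $\tau$, the \emph{levels}
\[
H(C)-|X(C)|+1,\ \dots,\ H(C),
\]
and write $\ell(v)$ for the level of $v$. Levels are positive integers. If $C\subsetneq C'$, then every level in $X(C)$ is below every level in $X(C')$. This has three consequences:
\begin{enumerate}[label=(L\arabic*)]
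\item Distinct vertices of the same level have disjoint cells.
\item The vertices in the boundary of a cell have distinct levels.
\item Levels strictly increase toward the roots of the forest of $\tau$, so $h(\tau)\le\max_v\ell(v)$.
\end{enumerate}

\begin{lemma}\label{lem:height}
Every cell satisfies
\begin{equation}\label{eq:potential}
H(C)\le(1+\eps)\,r(C)+\eps\,b(C).
\end{equation}
Moreover, $h(\tau)\le(1+\eps)h(\sigma)$, and $\omega(\tau)\le19\,\omega(\pi)/\eps$ for every $\pi\in\Pi$.
\end{lemma}

\begin{proof}
We prove~\eqref{eq:potential} by induction on $|C|$, writing $r$, $b$ and $X$ for the values at $C$. If $C$ has no children, then $H(C)=|X|$, which is $1\le r$ for an advance and at most $\eps b$ for a cut. Otherwise, for an advance, \eqref{eq:adv} gives
\[
H(C)\le1+(1+\eps)(r-1)+\eps(b+1)=(1+\eps)r+\eps b.
\]
For a cut, we have $(1+\eps)|X|\le\eps b/4$, so \eqref{eq:cut} gives
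\[
H(C)\le|X|+(1+\eps)r+\eps\bigl(\tfrac34b+|X|\bigr)\le(1+\eps)r+\eps b.
\]
A component of $G$ has $b=0$ and $r\le h(\sigma)$, so the height bound follows from (L3).

By Lemma~\ref{lem:central}, a cell with $b\ge8\omega(\pi)/\eps$ makes a cut. A cut never increases the boundary size, and an advance increases it by at most one. So every cell has $b\le8\omega(\pi)/\eps+1$, and \eqref{eq:count} gives the bound on the front size.
\end{proof}

Intuitively, each vertex that enters the boundary sets aside $\eps$ rounds. A cut spends the rounds set aside by the vertices that it removes from the boundary.

\subsection{Fill and Work Bounds}

Fix $\pi\in\Pi$ and $p\in\{1,2\}$. Neither choice affects $\tau$. Define
\[
W=W_p(\pi),\qquad\Phi=\sum_{v\in V}b(v)^p,\qquad\Psi=\sum_{v\in V}\ell(v)^p.
\]
By~\eqref{eq:count}, it is enough to bound $\Phi$. We bound each of $\Phi$ and $\Psi$ in terms of the other.

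\begin{lemma}\label{lem:psi}
$W+\Psi\le2^{20}W+(2\eps)^p\,\Phi$.
\end{lemma}

\begin{proof}
The vertices with $\ell(v)\le2\eps b(v)$ contribute at most $(2\eps)^p\Phi$ to $\Psi$. Let $v$ be any other vertex, with cell $C$, and put $k=\lceil\ell(v)/4\rceil$. By~\eqref{eq:potential},
\[
\ell(v)\le H(C)\le2r(C)+\eps b(v)<2r(C)+\ell(v)/2.
\]
Hence $k\le r(C)\le n$. By Step~1, the height of $\ND_{\pi,k}(C)$ is at least $r(C)\ge k$. Lemma~\ref{lem:nd} then gives $\mu_k(C)\ge(k/9)^4$.

By (L1), at most $9^4k^{-4}\mu_k(V)$ such vertices share the level of $v$. Each $k$ arises from four levels, all at most $4k$. By Lemma~\ref{lem:sum}, these vertices contribute at most
\[
4\cdot4^p\cdot9^4\sum_{k\ge1}k^{p-4}\mu_k(V)\le128\cdot9^4\,W\le(2^{20}-1)W.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:phi}
With $R=\eps^{-p/(p+1)}$, we have $\Phi\le2^{17}R\,(W+\Psi)$.
\end{lemma}

\begin{proof}
Let $\lambda=\eps^{-1/(p+1)}\ge1$, so that $\lambda^p=1/(\eps\lambda)=R$. Call $v$ \emph{low} if $\ell(v)<b(v)/\lambda$. The vertices that are not low contribute at most $R\Psi$ to $\Phi$.

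For $\beta\in\{1,2,4,\dots\}$, let $L_\beta$ be the set of low vertices with $\beta\le b(v)<2\beta$. Every low vertex belongs to one of these sets. Define
\[
S_\beta=\{u\in V\mid\ell(u)>\beta/8\},\qquad M_\beta=|Y_\pi(\beta/4)|+4|S_\beta|.
\]
By (L2), every cell has at most $\beta/8$ boundary vertices outside $S_\beta$. So Lemma~\ref{lem:pack} applies to any family $\mathcal C$ of disjoint cells with boundary sizes at least $\beta$, and gives
\begin{equation}\label{eq:antichain}
\sum_{C\in\mathcal C}s(C)\le M_\beta.
\end{equation}
We count the vertices of $L_\beta$ according to the step that placed them.

\medskip\noindent\textbf{Advances.} The cell of such a vertex has $s(C)>\eps\beta/8$. By (L1) and~\eqref{eq:antichain}, each level contains at most $8M_\beta/(\eps\beta)$ of these vertices. Their levels are less than $2\beta/\lambda$. Their number is thus at most $16M_\beta/(\eps\lambda)=16RM_\beta$.

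\medskip\noindent\textbf{Cuts.} Let $\mathcal D$ be the family of cells $C$ that make a cut and for which $X(C)$ contains some $v\in L_\beta$. Each of them has
\[
H(C)<\ell(v)+|X(C)|\le2b(C)<4\beta.
\]
Consider a chain $C_1\supsetneq\dots\supsetneq C_m$ in $\mathcal D$, and follow the recursion from $C_1$ down to $C_m$. The sets $X(\cdot)$ removed along the way have total size at most $H(C_1)$, which bounds the number of vertices that enter the boundary. Each of the cuts at $C_1,\dots,C_{m-1}$ removes at least $\beta/4$ vertices from the boundary. Hence
\[
\beta\le b(C_m)<2\beta+4\beta-(m-1)\beta/4,
\]
so $m\le20$. Group the cells of $\mathcal D$ by the number of members of $\mathcal D$ that contain them. This gives at most $20$ families of disjoint cells. Since $|X(C)|=s(C)$ for a cut, \eqref{eq:antichain} shows that cuts place at most $20M_\beta$ vertices of $L_\beta$.

\medskip
Together, $|L_\beta|\le36RM_\beta$. The sum of $\beta^p$ over the powers of two $\beta<y$ is at most $2y^p$. Applying this to each vertex gives
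\[
\sum_\beta\beta^p|Y_\pi(\beta/4)|\le2\cdot4^p\,W\le32W,\qquad
\sum_\beta\beta^p|S_\beta|\le2\cdot8^p\,\Psi\le128\Psi.
\]
Therefore
\[
\Phi\le R\Psi+\sum_\beta(2\beta)^p|L_\beta|\le R\Psi+144R\,(32W+512\Psi)\le2^{17}R\,(W+\Psi).\qedhere
\]
\end{proof}

Combining the two lemmas yields our main bound.

\begin{theorem}[Merging Bound]\label{thm:merge}
There is an absolute constant $\gamma$ with the following property. For every graph $G$, ordering $\sigma$, nonempty family of orderings $\Pi$, and $\eps\in(0,1]$, there is an ordering $\tau$ such that $h(\tau)\le(1+\eps)h(\sigma)$ and, for every $\pi\in\Pi$,
\[
W_1(\tau)\le\gamma\,\eps^{-1/2}\,W_1(\pi),\qquad
W_2(\tau)\le\gamma\,\eps^{-2/3}\,W_2(\pi),\qquad
\omega(\tau)\le\gamma\,\eps^{-1}\,\omega(\pi).
\]
For rational $\eps$, it can be computed from $G$, $\sigma$, $\Pi$ and $\eps$ in polynomial time.
\end{theorem}

\begin{proof}
Replacing $\eps$ by $\min\{\eps,2^{-40}\}$ only changes $\gamma$, so we assume $\eps\le2^{-40}$. Let $\tau$ be the output of \textsc{Merge}. Lemma~\ref{lem:height} bounds its height and front size. Lemmas~\ref{lem:psi} and~\ref{lem:phi} give
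\[
\Phi\le2^{37}RW+2^{17}R\,(2\eps)^p\,\Phi.
\]
The coefficient of $\Phi$ on the right is at most $2^{19}\eps^{p^2/(p+1)}\le2^{19}\sqrt\eps\le1/2$. Hence $\Phi\le2^{38}RW$. By~\eqref{eq:count} and $n\le W$,
\[
W_p(\tau)\le n+9\Phi=O\bigl(\eps^{-p/(p+1)}\bigr)\,W_p(\pi).
\]
There are at most $n$ cells. Each computes $n|\Pi|$ orderings by Lemma~\ref{lem:nd} and tests at most $n|\Pi|$ candidates, so the running time is polynomial.
\end{proof}

We have made no attempt to optimize the constants. Taking $\sigma$ to have minimum height, and $\Pi$ to contain an optimal ordering for each of the other three costs, answers the question from the introduction.

\begin{theorem}[Simultaneous Bound]\label{thm:main}
For every $\eps\in(0,1]$, every graph has an ordering $\tau$ with
\[
h(\tau)\le(1+\eps)h^*,\quad
W_1(\tau)\le\gamma\,\eps^{-1/2}\,W_1^*,\quad
W_2(\tau)\le\gamma\,\eps^{-2/3}\,W_2^*,\quad
\omega(\tau)\le\gamma\,\eps^{-1}\,\omega^*.
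\]
\end{theorem}

\subsection{Bounds at Minimum Height}

Since heights are integers, Theorem~\ref{thm:main} also covers the setting of Gilbert's original conjecture.

\begin{theorem}[Minimum Height Bound]\label{thm:exact}
Every graph has an ordering $\tau$ of height exactly $h^*$ with
\[
\frac{W_1(\tau)}{W_1^*}=O\bigl(\min\{(h^*)^{1/2},\,n^{1/3}\}\bigr),\qquad
\frac{W_2(\tau)}{W_2^*}=O\bigl(\min\{(h^*)^{2/3},\,n^{2/5}\}\bigr).
\]
\end{theorem}

\begin{proof}
Write $h=h^*$ and apply Theorem~\ref{thm:main} with $\eps=1/(2h)$. Then $h(\tau)=h$, and the ratio for $W_p$ is $O(h^{p/(p+1)})$.

Some component of $G$ has no ordering of height less than $h$. Apply Lemma~\ref{lem:nd} to this component, with $k=h$ and with $\pi$ optimal for $W_p$. This gives
\[
(h/9)^4\le\mu_h(V)\le h^{3-p}\,W_p^*.
\]
By (E1), every front of $\tau$ has size at most $h$. So $W_p(\tau)\le nh^p\le9^4(n/h)W_p^*$. We use the first bound if $h\le n^{(p+1)/(2p+1)}$ and the second otherwise. In both cases the ratio is $O(n^{p/(2p+1)})$.
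\end{proof}

\section{Lower Bounds for Specific Graphs}
\label{sec:lower}

We now show that the exponents in Theorems~\ref{thm:main} and~\ref{thm:exact} are the best possible. For fill and work we use chordal graphs, and for front size we use trees. Both families can be eliminated without creating any new nonzeros, so the entire loss comes from the limit on height. By the \emph{root path} of a vertex we mean the vertex together with its ancestors. By (E1), a clique lies on the root path of its first vertex.

\subsection{Chordal Graphs}

Fix $p\in\{1,2\}$ and integers $t,j\ge1$. Set
\[
k=jt^p,\qquad b=jt^{p+1},\qquad m=6b,
\]
and note that $k^{p+1}=jb^p$. The graph $G_p(t,j)$ has a core $Q$ of $b$ vertices and $m$ disjoint gadgets. Gadget $i$ consists of three sets $U_i$, $A_i$ and $A_i'$, of sizes $j$, $k$ and $j$. The sets $Q\cup U_i$, $U_i\cup A_i$ and $A_i\cup A_i'$ are cliques, and there are no other edges.

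Eliminating all sets $U_i$ and $A_i'$, then all sets $A_i$, and then $Q$ shows that $h^*\le b+k+j$. Eliminating each gadget in the order $A_i',A_i,U_i$, and then $Q$, creates no new nonzeros. So the graph is chordal, and
\begin{equation}\label{eq:cheap}
W_p^*\le m\bigl((k+j)^{p+1}+j(b+j)^p\bigr)+b^{p+1}\le13\,mjb^p.
\end{equation}
The second ordering takes only $j$ more rounds than the first. We show that saving any of these rounds is expensive.

\begin{lemma}\label{lem:gadget}
Every ordering $\tau$ of $G_p(t,j)$ with $h(\tau)<b+k+2j$ has $W_p(\tau)\ge(t^p/26)\,W_p^*$.
\end{lemma}

\begin{proof}
Let $x$ be the first vertex of $Q$. Its root path contains $Q$, and hence fewer than $k+2j\le m/2$ other vertices. So at least $m/2$ gadgets contain no ancestor of $x$. Fix such a gadget $i$, and let $u$ be the first vertex of $U_i$.

The vertex $u$ is adjacent to $x$ but is not its ancestor, so $u$ precedes $x$. Thus every vertex of $Q$ is an ancestor of $u$. Every vertex of $A_i$ also precedes $x$. Otherwise it would be a later neighbor of $u$, and would lie above $x$ on the root path of $u$.

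Suppose that the first vertex $a$ of $A_i$ precedes $u$. Then the root path of $a$ contains $A_i\cup U_i$, and therefore also $Q$. The root path of the first vertex of $A_i\cup A_i'$ contains $A_i'$ and $a$. It then has at least $b+k+2j$ vertices, which is a contradiction.

Hence every $v\in A_i$ comes after $u$ and before all of $Q$. It follows that $u\in T_\tau(v)$ and $Q\subseteq N(T_\tau(v))$. Summing over the gadgets gives $W_p(\tau)\ge(m/2)\,kb^p$, and we divide by~\eqref{eq:cheap}.
\end{proof}

\begin{theorem}[Tightness for Fill and Work]\label{thm:lower}
Let $p\in\{1,2\}$.
\begin{enumerate}[label=(\roman*)]
\item For every $\eps\in(0,1/4]$, there are chordal graphs with arbitrarily large $h^*$ on which every ordering of height at most $(1+\eps)h^*$ has $W_p=\Omega(\eps^{-p/(p+1)})\,W_p^*$.
\item There are arbitrarily large chordal graphs on which every ordering of minimum height has $W_p=\Omega(n^{p/(2p+1)})\,W_p^*$.
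\end{enumerate}
\end{theorem}

\begin{proof}
For (i), take $t=\lfloor(4\eps)^{-1/(p+1)}\rfloor$ and any $j$. Then $h^*\ge b\ge j$ and $\eps h^*\le3\eps b\le3j/4$. So $(1+\eps)h^*<b+k+2j$, and Lemma~\ref{lem:gadget} applies. For (ii), take $j=1$ and let $t$ grow. The graph has $b+m(k+2)=\Theta(t^{2p+1})$ vertices, and the same lemma applies.
\end{proof}

\subsection{Trees}

Let $P_i$ be a path on $2^i-1$ vertices. Its minimum height is $i$: deleting any vertex leaves a copy of $P_{i-1}$, and deleting the middle vertex leaves exactly two. Let $F_1$ be a single vertex $u$. For $i\ge2$, form the tree $F_i$ from $F_{i-1}$ by adding a copy of $P_i$ and joining its middle vertex to $u$. Deleting that middle vertex leaves $F_{i-1}$ and two copies of $P_{i-1}$. So $F_i$ also has minimum height $i$.

\begin{theorem}[Tightness for Front Size]
For every $\eps\in(0,1/4]$, there is a tree on which every ordering of height at most $(1+\eps)h^*$ has front size $\Omega(\eps^{-1})\,\omega^*$.
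\end{theorem}

\begin{proof}
Take $F_h$ with $h=\lceil1/\eps\rceil-1$. It has $\omega^*=2$. Since $\eps h<1$, an ordering $\tau$ as in the statement has height $h$. Let $y_i$ be the last vertex of $P_i$. Its subtree contains $P_i$ and so has height at least $i$. Counting the root as depth $1$, the depth of $y_i$ is at most $h-i+1$.

We claim that $y_i$ is the last vertex of $F_i$ and has depth exactly $h-i+1$, for $i=h,h-1,\dots,2$. Let $d$ be the last vertex of $F_i$. Its depth is at least $h-i+1$. This is trivial for $i=h$, and for $i<h$ it holds by induction because $d$ is a proper descendant of $y_{i+1}$. Since $y_i\in T_\tau(d)$, the two bounds on depth force $y_i=d$, which proves the claim.

Thus each $y_i$ comes after $u$ and lies outside $T_\tau(u)$. As $P_i\cup\{u\}$ is connected, $P_i$ contains a vertex of $N(T_\tau(u))$. Hence $c_\tau(u)\ge h$.
\end{proof}

\section{Algorithmic Consequences}
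\label{sec:alg}

Theorem~\ref{thm:main} is an existence statement, since the optimal orderings are hard to compute. Theorem~\ref{thm:merge} shows that combining them adds no further difficulty. On any class of graphs, separate approximation algorithms for the four costs give one algorithm that meets all four guarantees up to constant factors.

We apply this with two known algorithms for height. Anand computes, in polynomial time, a rooted forest of height $O(\log n)h^*$ in which every edge of $G$ joins an ancestor to a descendant~\cite[Theorem~1.3]{anand}. Listing descendants first gives an ordering of no greater height. Aspvall and Heggernes compute a minimum-height ordering of an interval graph in polynomial time~\cite{ah}.

\begin{corollary}
The following orderings can be computed in polynomial time.
\begin{enumerate}[label=(\roman*)]
\item For any graph with a given ordering $\pi$: an ordering of height $O(\log n)h^*$ whose fill, work and front size are within constant factors of those of $\pi$.
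\item For a chordal graph: an ordering of height $O(\log n)h^*$ with fill $O(n+|E|)$, work $O(W_2^*)$ and front size $O(\omega^*)$.
\item For an interval graph and any fixed $\eps>0$: an ordering with the same bounds on fill, work and front size as in (ii), and height at most $(1+\eps)h^*$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:merge} with $\Pi=\{\pi\}$, taking $\sigma$ from~\cite{anand} for (i) and (ii), and from~\cite{ah} for (iii). For a chordal graph, and so for an interval graph, let $\pi$ be an ordering that creates no new nonzeros. One can be found in linear time~\cite{rtl}.

This $\pi$ is optimal for all three costs. To see this, consider the filled graph of any ordering, which joins each vertex to the rest of its front and contains $G$. If it has $e$ edges and $f$ triangles, then $W_1=n+e$, $W_2=n+3e+2f$, and $\omega$ is its clique number. For $\pi$, the filled graph is $G$ itself.
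\end{proof}

Parts (ii) and (iii) reduce the height factors $O(\log^3n)$ and $O(\log^2n)$ of~\cite{bmmr} to $O(\log n)$ and $1+\eps$. In part (i), the height is compared with the optimum for $G$ itself, rather than for the chordal completion defined by $\pi$.

\section{Conclusion}

Parallelism and sparsity conflict in Gaussian elimination, but the conflict is confined to heights very close to the minimum. In this paper, we showed that every graph has one ordering within a factor $1+\eps$ of the minimum height and within constant factors of the minimum fill, work and front size. The worst-case factors are $\Theta(\eps^{-1/2})$, $\Theta(\eps^{-2/3})$ and $\Theta(\eps^{-1})$. At exactly minimum height, the factors for fill and work are $\Theta(n^{1/3})$ and $\Theta(n^{2/5})$. Our construction merges given orderings in polynomial time, so the four costs can be optimized separately. The constants in our analysis are large, and finding their true size remains open.

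\appendix

\section{Critical Vertices of a Forest}
\label{app:critical}

We prove the count used in Lemma~\ref{lem:pack}. It is the weighted form of an argument from~\cite{gmt}.

\begin{lemma}
Let $S$ be a set of vertices in a rooted forest, and let $t>0$. Put $q(u)=\lfloor|S\cap T(u)|/t\rfloor$, where $T(u)$ is the subtree of $u$. Call $u$ critical if $q(u)\ge1$ and $q(u)>q(u')$ for every child $u'$. Then there are at most $2|S|/t$ critical vertices.
\end{lemma}

\begin{proof}
If $q(u)=0$, then $T(u)$ has no critical vertex. We show by induction that if $q(u)\ge1$, then $T(u)$ has at most $2q(u)-1$ critical vertices. Let $u_1,\dots,u_d$ be the children of $u$ with $q(u_i)\ge1$. Their subtrees are disjoint, so $\sum_iq(u_i)\le q(u)$.

If $d=0$, the count is $1\le2q(u)-1$. If $d\ge2$, it is at most
\[
1+\sum_{i=1}^d\bigl(2q(u_i)-1\bigr)\le2q(u)-1.
\]
If $d=1$ and $q(u_1)=q(u)$, then $u$ is not critical and the bound is inherited from $u_1$. If $d=1$ and $q(u_1)<q(u)$, the count is at most $2q(u_1)\le2q(u)-2$. Summing over the roots proves the lemma.
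\end{proof}

\end{document}
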